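\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tZ}{\mathsf{Z}}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tF}{\mathsf{F}}
\newcommand{\tG}{\mathsf{G}}
\newcommand{\test}{\mathrm{test}}
\newcommand{\fork}{\mathrm{fork}}
\newcommand{\push}{\mathrm{push}}

\title{Sharp Thresholds for the Fr\'echet Distance\\ Between Curves with Long Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gudmundsson, Mirzanezhad, Mohades and Wenk showed how to decide in linear time whether two polygonal curves in $\Reals^d$ have Fr\'echet distance at most $\eps$, if their edges are longer than $2\eps$ and $(1+\sqrt d)\eps$, respectively, or if the edges of one curve are longer than $4\eps$. We determine how long the edges have to be. Let the curves have $n$ and $m$ vertices and edges of length at least $a\eps$ and $b\eps$, where $a\le b$. For an explicit function $\rho_d(a)$, which is the same for all $d\ge2$, we prove three results. (1)~If $b>1+\rho_d(a)$, then only $O(n+m)$ cells of the free-space diagram are reachable, and the decision takes linear time. (2)~If $b\le1+\rho_d(a)$, then $\Omega(nm)$ cells can be reachable, and a strongly subquadratic decision algorithm would give one for Orthogonal Vectors and for the more general Formula-Pair problem. (3)~If the condition in (1) holds with $a>2$ when $\eps$ is the Fr\'echet distance, then this distance can be computed exactly in $O(n+m)$ time. For $a=b$ and $d\ge2$ the threshold is $2.191\ldots$, the real root of $2L^3-6L^2+4L-1$.
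\end{abstract}

\section{Introduction}\label{sec:intro}

Curves have to be compared in many applications, from the analysis of animal trajectories to the alignment of proteins. The Fr\'echet distance suits this task because it respects the order of the points along the curves. It is the smallest $\eps$ for which both curves can be traversed from start to end, without backtracking, by two points that stay within distance $\eps$. The algorithm of Alt and Godau~\cite{AG} computes it in $O(n^2\log n)$ time for curves of complexity $n$. Much faster algorithms exist when the edges are long compared to the distance, as happens for sparsely sampled trajectories. The goal of this paper is to find the exact edge lengths at which the problem becomes easy.

\subsection{Related Work}

For general curves, Chan and Hair~\cite{CH} compute the Fr\'echet distance in $(n^2/\log^2n)(\log\log n)^{O(1)}$ expected time. A $(3+\eta)$-approximation can be found in strongly subquadratic time~\cite{HO}, and a constant-factor approximation in near-linear time~\cite{HWZ}. For $c$-packed curves, Driemel et al.~\cite{DHW} obtained a $(1+\eta)$-approximation in near-linear time by simplifying the curves and exploring only the reachable part of the free space.

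The closest work to ours is by Gudmundsson, Mirzanezhad, Mohades and Wenk~\cite{GMMW}. Let $P$ and $Q$ be curves in $\Reals^d$ with $n$ and $m$ vertices and shortest edge lengths $l_P$ and $l_Q$. They decide whether $\delta_F(P,Q)\le\eps$ in $O(n+m)$ time if $l_P>2\eps$ and $l_Q>(1+\sqrt d)\eps$, and also if $l_Q>4\eps$. Under the first assumption they compute the distance in $O((n+m)\log(n+m))$ time, and under a stronger one they give a linear-time $\sqrt d$-approximation. They show an example with shorter edges on which their greedy algorithm fails, and they ask for a trade-off between edge lengths and running time and for hardness in terms of edge lengths. Van der Horst et al.~\cite{HKOS} later bounded the complexity of the reachable free space when all coordinate projections of both curves have long edges. We know of no improvement of the Euclidean bounds in~\cite{GMMW}.

On the side of lower bounds, Bringmann~\cite{Bri} showed that a strongly subquadratic algorithm for curves in the plane would refute the Strong Exponential Time Hypothesis (SETH). Buchin et al.~\cite{BOS} gave a reduction from Orthogonal Vectors to curves on a line. Their instances for the \emph{partial} Fr\'echet distance have $l_P=2\eps$ and $l_Q=4\eps$. For the Fr\'echet distance itself they add a gadget with edges of length $2\eps$ to the second curve. Abboud and Bringmann~\cite{AB}, following Abboud et al.~\cite{AHVW}, reduced the more general Formula-Pair problem to the discrete Fr\'echet distance. Refutations of the Exponential Time Hypothesis have recently been announced (see the account in~\cite{Fis}), so we do not rely on SETH. We state our hardness result as a reduction from Formula-Pair, for which we know of no strongly subquadratic algorithm.

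\subsection{Our Contribution}

For $0\le a\le b$, call $(P,Q,\eps)$ an \emph{$(a,b)$-instance} if $\eps>0$, $l_P\ge a\eps$ and $l_Q\ge b\eps$. Since the curves can be exchanged, the assumption $a\le b$ loses nothing. Define
\begin{equation}\label{eq:rho}
\rho_d(a)=\begin{cases}
3 & \text{if } a\le2,\\
1 & \text{if } a>2 \text{ and } d=1,\\[2pt]
\sqrt{\dfrac{2a}{a+\sqrt{a^2-4}}} & \text{if } a>2 \text{ and } d\ge2.
\end{cases}
\end{equation}
The last expression decreases from $\sqrt2$ to $1$ as $a$ grows. We show that $b=1+\rho_d(a)$ is the boundary between the easy and the hard instances in every dimension.

In Section~\ref{sec:decision} we prove that for $b>1+\rho_d(a)$ at most $3n+2m$ cells of the free-space diagram are reachable, which gives a linear-time decision algorithm (Theorem~\ref{thm:decision}). For $a\le2$ and for $d=1$ this running time is known from~\cite{GMMW}. In all other cases we replace their $1+\sqrt d$ by a smaller bound that does not grow with the dimension.

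In Section~\ref{sec:necessity} we treat every remaining pair $(a,b)$, including those on the boundary (Theorem~\ref{thm:hard}). Unconditionally, $\Omega(nm)$ cells can be reachable. Moreover, Formula-Pair reduces to $(a,b)$-instances. Unless that problem can be solved in strongly subquadratic time, the complexity therefore jumps from linear to essentially quadratic, with no trade-off in between, and the constant $4$ of~\cite{GMMW} is optimal. This answers both of their questions. For a common bound on the edges of both curves, the threshold is $2\eps$ on a line and $2.191\ldots\eps$ in every higher dimension (Corollary~\ref{cor:common}).

In Section~\ref{sec:opt} we compute the Fr\'echet distance exactly in deterministic $O(n+m)$ time in the whole easy range with $a>2$ (Theorem~\ref{thm:opt}). This removes the logarithmic factor from the exact algorithm of~\cite{GMMW}. For $d\ge2$ it also needs a weaker assumption and supersedes their $\sqrt d$-approximation.

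\section{Preliminaries}\label{sec:prelim}

We mostly use the notation of~\cite{GMMW}. The curves $P:[1,n]\to\Reals^d$ and $Q:[1,m]\to\Reals^d$, with $n,m\ge2$, have vertices $p_i=P(i)$ and $q_j=Q(j)$ and are linear between consecutive integers. We write $P[s,s']$ for a subcurve and $\langle y_1,\dots,y_k\rangle$ for the curve with the given vertices. The closed Euclidean ball is $B(x,r)$, and $\|x,e\|$ is the distance from a point $x$ to a segment $e$. The dimension is constant, and our algorithms run on a real RAM with square roots.

For $a>2$ let $\theta_d(a)=\arcsin(2/a)$ if $d\ge2$, and let $\theta_1(a)=0$. The half-angle formula gives
\[
\rho_d(a)=\frac1{\cos(\theta_d(a)/2)}\qquad(a>2).
\]
The function $\rho_d$ is non-increasing and at least $1$.

\subsection{Fr\'echet Distance and Reachable Cells}

Fix $\eps>0$. A point $(s,t)$ of the \emph{free-space diagram} $[1,n]\times[1,m]$ is \emph{free} if $\|P(s)-Q(t)\|\le\eps$. A \emph{free path} is a continuous path of free points that is non-decreasing in both coordinates. A point is \emph{reachable} if a free path leads to it from $(1,1)$. The Fr\'echet distance satisfies $\delta_F(P,Q)\le\eps$ if and only if $(n,m)$ is reachable~\cite{AG}.

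The square $[i,i+1]\times[j,j+1]$ is the \emph{cell} in column $i$ and row $j$. It is \emph{reachable} if it contains a reachable point, and then its left or bottom side contains one. We use two more facts from~\cite{AG}. The free points of a cell form a convex set. The reachable points on a side of a cell form a closed interval, and the intervals on the top and right sides can be computed in constant time from those on the left and bottom sides.

By convexity, a free path can be described by a list of pairs of points at distance at most $\eps$, provided that from one pair to the next each curve stands still or moves forward within a single edge.

\subsection{The Main Idea}

Suppose that $P$ is being matched to the edge $\overline{q_{j-1}q_j}$ and has already visited $B(q_j,\eps)$. How far from $q_j$ can a later vertex of $P$ be, if it is still matched to that edge? Gudmundsson et al.\ observed that an upper bound on this radius gives a fast algorithm once the next edge of $Q$ is long enough. We prove the bound $\rho_d(a)\eps$ by showing that the relevant edges of $P$ point into a narrow cone.

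If the next edge is not long enough, such a vertex can lie in $B(q_{j+1},\eps)$. Then $Q$ has a choice: it can stay on its current edge, or it can run ahead to $q_{j+1}$. We turn this extremal configuration into a gadget that reads an optional letter of a binary word, and we show that these gadgets suffice to evaluate a formula on all pairs of inputs.

\section{A Linear-Time Decision Algorithm}\label{sec:decision}

In Section~\ref{subsec:single} we study free paths within one row of the diagram. In Section~\ref{subsec:many} we count the reachable cells of all rows, and in Section~\ref{subsec:alg} we give the algorithm.

\subsection{Free Paths Along a Single Segment}\label{subsec:single}

\begin{lemma}[Direction]\label{lem:direction}
Let $a>2$ and let $\vec e$ be a unit vector. Let $x,x',y,y'\in\Reals^d$ satisfy $\|x-y\|\le\eps$, $\|x'-y'\|\le\eps$ and $\|x'-x\|\ge a\eps$, and let $y'-y$ be a non-negative multiple of $\vec e$. Then the angle between $x'-x$ and $\vec e$ is at most $\theta_d(a)$. In particular, it is acute.
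\end{lemma}

\begin{proof}
Let $\phi$ be this angle. The vector $x'-x$ is within distance $2\eps$ of $y'-y$, and hence of the ray spanned by $\vec e$. If $\phi\ge\pi/2$, its distance to the ray would be $\|x'-x\|>2\eps$. So $\phi$ is acute, which for $d=1$ means $\phi=0$. The distance to the ray is then $\|x'-x\|\sin\phi$, so $\sin\phi\le2/a$.
\end{proof}

The next lemma sharpens the $(\sqrt d\eps)$-ball lemma of~\cite{GMMW}. Its case $a\le2$ is essentially their $(3\eps)$-ball lemma, which goes back to Gudmundsson and Smid~\cite{GS}.

\begin{lemma}[$(\rho\eps)$-Ball]\label{lem:ball}
In an $(a,b)$-instance, let a free path lead from $(s_0,j-1)$ to $(k,t)$, where $j$ and $k$ are integers and $t\le j$. If $P(s)\in B(q_j,\eps)$ for some $s\in[s_0,k]$, then $p_k\in B(q_j,\rho_d(a)\eps)$.
\end{lemma}

\begin{proof}
Scale and translate so that $\eps=1$ and $q_j=0$. The path contains a point $(s,t')$ with $j-1\le t'\le t$. Hence $\|Q(t)\|\le\|Q(t')\|\le\|P(s)\|+1\le2$, and $\|p_k\|\le3$. This settles the case $a\le2$.

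Now let $a>2$ and $\theta=\theta_d(a)$. Let $\vec e$ be the unit direction vector of $Q[j-1,j]$, and let $\mathcal C$ consist of $0$ and all vectors at angle at most $\theta$ from $\vec e$. Since $\theta<\pi/2$, this is a convex cone.

We claim that $p_{i+1}-p_i\in\mathcal C$ whenever $s<i+1\le k$. If $i\ge s_0$, the path matches $p_i$ and $p_{i+1}$, in this order, to points of $Q[j-1,j]$, and Lemma~\ref{lem:direction} applies with $x=p_i$ and $x'=p_{i+1}$. Otherwise $i<s_0\le s<i+1$, so $P(s)-P(s_0)$ is a non-negative multiple of $p_{i+1}-p_i$. We then apply the lemma with $x=q_{j-1}$, $x'=q_j$, $y=P(s_0)$ and $y'=P(s)$, which is possible because $b\ge a$. This proves the claim. Summing over the edges gives $p_k-P(s)\in\mathcal C$.

Thus $p_k$ is within distance $1$ of $\mathcal C$. It is also within distance $1$ of $Q(t)$, which lies on the ray spanned by $-\vec e$. Assume $p_k\ne0$, and let $\phi$ be the angle between $p_k$ and $\vec e$. Then $p_k$ makes the angle $\pi-\phi$ with $-\vec e$, and an angle of at least $\phi-\theta$ with every ray of $\mathcal C$. These two numbers sum to $\pi-\theta$, so one of them is at least $\pi/2-\theta/2$. A ray from the origin that makes at least this angle with $p_k$ has distance at least $\|p_k\|\cos(\theta/2)$ from $p_k$. Therefore $\|p_k\|\cos(\theta/2)\le1$.
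\end{proof}

\subsection{Reachable Cells for More than One Segment}\label{subsec:many}

Assume that $(1,1)$ is free, since otherwise nothing is reachable. Let $R_j=\{s\mid(s,j)\text{ is reachable}\}$, and let $J$ be the largest integer with $R_J\neq\emptyset$. For $1\le j\le J$ let $\alpha_j=\min R_j$. Let $\omega_1=\max R_1$, and for $2\le j\le J$ let
\[
\omega_j=\max\bigl(R_j\cup\{k\in\mathbb Z\mid (k,t)\text{ is reachable for some }t\in[j-1,j]\}\bigr).
\]
The following lemma plays the role of the cutting lemma in~\cite{GMMW}.

\begin{lemma}[Separation]\label{lem:separation}
Consider an $(a,b)$-instance with $b>1+\rho$, where $\rho=\rho_d(a)$. Then $P[\alpha_j,\omega_j]\subseteq B(q_j,\rho\eps)$ for all $j\le J$, and $\omega_j<\alpha_{j+1}$ for all $j<J$.
\end{lemma}

\begin{proof}
For each $j<J$, the inclusion implies the inequality. Indeed, $\alpha_{j+1}\ge\alpha_j$, and $P(\alpha_{j+1})$ lies in $B(q_{j+1},\eps)$, which is disjoint from $B(q_j,\rho\eps)$.

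We prove the inclusion by induction. It holds for $j=1$ because $R_1=[1,\omega_1]$. For $j\ge2$, take a free path from $(1,1)$ to a point $(\omega_j,t)$ with $t\in[j-1,j]$. It passes through a point $(s_0,j-1)$, and $s_0\le\omega_{j-1}<\alpha_j$ by induction. Apply Lemma~\ref{lem:ball} with $s=\alpha_j$ to the subpaths that start at this point. It shows that $p_k\in B(q_j,\rho\eps)$ for every integer $k\in[\alpha_j,\omega_j]$. Each endpoint of $P[\alpha_j,\omega_j]$ is such a vertex or lies in $B(q_j,\eps)$. Since balls are convex, the inclusion follows.
\end{proof}

\begin{lemma}[Counting]\label{lem:count}
An $(a,b)$-instance with $b>1+\rho_d(a)$ has at most $3n+2m$ reachable cells.
\end{lemma}

\begin{proof}
Let the cell in column $i$ and row $j<J$ be reachable. Then $i+1\ge\alpha_j$. If its left side has a reachable point, then $i\le\omega_{j+1}$ by definition. If its bottom side has one, then $i\le\omega_j<\alpha_{j+1}\le\omega_{j+1}$. So row $j$ has at most $\omega_{j+1}-\alpha_j+2$ reachable cells.

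By Lemma~\ref{lem:separation}, the intervals $[\alpha_j,\omega_{j+1}]\subseteq[1,n]$ with even $j$ are pairwise disjoint, and so are those with odd $j$. The rows below $J$ therefore contribute at most $2n+2m$ cells. Row $J$, if it exists, contributes fewer than $n$, and higher rows contribute none.
\end{proof}

\subsection{The Decision Algorithm}\label{subsec:alg}

It now suffices to run the dynamic program of Alt and Godau on the reachable cells only, as is also done in~\cite{DHW}. Algorithm~\ref{alg:sweep} gives the order of the cells, which we use again in Section~\ref{sec:opt}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Sweep over the cells with a live left or bottom side}\label{alg:sweep}
$X\leftarrow$ the list containing only column $1$\;
\For{$j\leftarrow1$ \KwTo $m-1$}{
  $X'\leftarrow$ the empty list\;
  \While{$X$ is not empty}{
    remove the first column $i$ from $X$, and process the cell in column $i$ and row $j$\;
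    \lIf{its top side is live}{append $i$ to $X'$}
    \lIf{its right side is live, $i+1<n$, and $X$ does not start with $i+1$}{put $i+1$ at the front of $X$}
  }
  $X\leftarrow X'$\;
}
\end{algorithm}

Here a side is \emph{live} if it has a reachable point. To \emph{process} a cell is to compute the reachable intervals on its top and right sides, which are passed on with the list entries. We answer ``No'' at once if $(1,1)$ is not free. Otherwise we answer ``Yes'' exactly if the last cell is processed and $(n,m)$ is found to be reachable.

\begin{theorem}[Decision]\label{thm:decision}
Let $0\le a\le b$ and $b>1+\rho_d(a)$. For every $(a,b)$-instance in $\Reals^d$, one can decide whether $\delta_F(P,Q)\le\eps$ in $O(n+m)$ time. The constant does not depend on $a$ or $b$.
\end{theorem}

\begin{proof}
A side on the left or bottom boundary of the diagram has reachable points only if its first endpoint is reachable, and then all its free points are. So its interval is known when its cell is processed. It also follows that every reachable cell but the first shares a live side with its left or lower neighbor. Hence the sweep processes exactly the reachable cells, each after its reachable left and lower neighbors. It spends constant time per cell and per row, and Lemma~\ref{lem:count} gives the bound.
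\end{proof}

\section{Necessity of the Assumption}\label{sec:necessity}

In this section $0\le a\le b\le1+\rho_d(a)$ and $\eps=1$. In Section~\ref{subsec:gadgets} we show that $(a,b)$-instances can express a simple kind of pattern matching. In Section~\ref{subsec:formula} we evaluate formulas with such patterns, and in Section~\ref{subsec:reduction} we assemble the reduction.

Several ingredients have precedents. On a line, a zigzag of length $2\eps$ that the other curve may either follow or skip appears in~\cite{BOS}. Repeating one list of vectors, and recording success by a change of offset, are devices from earlier reductions for curves and regular expressions~\cite{BI,BGL,BOS}. Composing gadgets along a formula follows~\cite{AHVW,AB}. The new task is to make every choice in the reduction with edges at the threshold length.

\subsection{From Patterns to Curves}\label{subsec:gadgets}

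\begin{definition}[Pattern]
There are four \emph{tokens}, each of which \emph{reads} certain binary words. With $\ell$ standing for an arbitrary letter,
\[
\tZ\text{ reads }0,\qquad \tA\text{ reads }\ell,\qquad \tF\text{ reads }0\ell\text{ and }01\ell,\qquad \tG\text{ reads }\ell0\text{ and }\ell10.
\]
A \emph{pattern} is a sequence of tokens. It reads a word if the word can be cut into consecutive pieces, one per token, so that each token reads its piece.
\end{definition}

Increasing $a$ or $b$ only shrinks the class of instances, so two cases suffice. If $a\le2$, we take $a=2$, $b=4$ and $\rho=3$, and we work on a line. If $a>2$, then $2<a\le1+\rho_d(a)$ forces $d\ge2$. We then take $\rho=\rho_d(a)$ and $b=1+\rho$, and we work in a plane. In this case let $\sigma=\cos(\theta_d(a)/2)$ and $\kappa=\sin(\theta_d(a)/2)$, so that
\[
a=\frac1{\sigma\kappa},\qquad \rho=\frac1\sigma,\qquad b=1+\frac1\sigma .
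\]
The inequality $a\le b$ says $1\le\kappa(1+\sigma)$, which gives $\kappa>1/2$. Together with $\theta_d(a)<\pi/2$ this yields
\begin{equation}\label{eq:range}
\tfrac12<\kappa<\tfrac1{\sqrt2}<\sigma<\tfrac{\sqrt3}2 .
\end{equation}
We use the origin $o$ and the following points; see Fig.~\ref{fig:gadget}.
\[
\begin{array}{c|cc|cccccc}
 & x_0 & x_1 & z & y_1 & y_2 & y_3 & y_4 & y_5\\ \hline
\text{line} & 6&4&0&6&1&3&1&5\\
\text{plane} & (b\kappa,1+\sigma)&(b,0)&(-\frac12,\sigma)&x_0+(1,0)&(0,\frac1\kappa)&(\frac1\sigma,0)&(-1,0)&(b-\frac12,\sigma)
\end{array}
\]
A letter $\ell$ is represented by the loop $Q_\ell=\langle o,x_\ell,o\rangle$. The tokens are represented by the loops
\[
P_\tZ=\langle z,y_1,z\rangle,\qquad P_\tA=\langle z,y_5,z\rangle,\qquad P_\tF=\langle z,y_1,y_2,y_3,y_4,y_5,z\rangle,
\]
and by the reversal $P_\tG$ of $P_\tF$. Concatenating loops gives a curve $P_\pi$ for each nonempty pattern $\pi$ and a curve $Q_w$ for each nonempty word $w$. An \emph{excursion} of $P_\pi$ is a maximal parameter interval on which the curve lies outside the closed ball $B(o,1)$.

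\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.6]
\draw[gray] (0,0) circle (1);
\draw[gray] (2.191,0) circle (1);
\draw[red!45,line width=3pt] (1.191,1.839)--(0,0)--(2.191,0);
\draw[blue,thick] (-0.5,0.839)--(2.191,1.839)--(0,1.839)--(1.191,0)--(-1,0)--(1.691,0.839)--cycle;
\draw[dashed] (0,1.839)--(0.839,1.296);
\draw[dashed] (1.191,0)--(0.352,0.544);
\fill (0,0) circle (.03) node[below] {$o$};
\fill (1.191,1.839) circle (.03) node[above] {$x_0$};
\fill (2.191,0) circle (.03) node[below] {$x_1$};
\fill (-0.5,0.839) circle (.03) node[above left] {$z$};
\fill (2.191,1.839) circle (.03) node[above] {$y_1$};
\fill (0,1.839) circle (.03) node[above] {$y_2$};
\fill (1.191,0) circle (.03) node[below right] {$y_3$};
\fill (-1,0) circle (.03) node[left] {$y_4$};
\fill (1.691,0.839) circle (.03) node[below right] {$y_5$};
\end{tikzpicture}
\caption{The loop $P_\tF$ (thin) and the loops $Q_0$ and $Q_1$ (thick) in the plane, for $a=b$. The circles have radius $1$ and the dashed segments have length $1$. The vertex $y_3$ can be matched either to a point of $\overline{x_0o}$ or to $x_1$.}\label{fig:gadget}
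\end{figure}

\begin{lemma}[Gadgets]\label{lem:gadgets}
In both cases the following statements hold.
\begin{enumerate}
\item[(i)] $(P_\pi,Q_w,1)$ is an $(a,b)$-instance.
\item[(ii)] If a token $\tau$ reads $w$, then $\delta_F(P_\tau,Q_w)\le1$.
\item[(iii)] We have $z\in B(o,1)$. The loops $P_\tZ$ and $P_\tA$ have one excursion each. The loop $P_\tF$ has three, passing through $y_1$, $y_3$ and $y_5$, respectively.
\item[(iv)] We have $\|y_1\|,\|y_5\|>\rho$ and $\|y_1,\overline{ox_1}\|>1$. The excursion through $y_3$ avoids $B(x_0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the line, (i), (iii) and (iv) can be read off the table. We check them in the plane.

(i) Since $x_0=b(\kappa,\sigma)$, we have $\|x_0\|=\|x_1\|=b$. Also $\|y_2-y_3\|=1/(\sigma\kappa)=a$. Along the edges $\overline{zy_1}$, $\overline{y_1y_2}$, $\overline{y_3y_4}$, $\overline{y_4y_5}$ and $\overline{y_5z}$, the first coordinate changes by $b\kappa+\frac32$, $b\kappa+1$, $b$, $b+\frac12$ and $b$ in absolute value. All these numbers are at least $b$, because $b\kappa+1\ge a\kappa+1=b$.

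(iii) By~\eqref{eq:range}, $\|z\|<1$. The edge $\overline{y_1y_2}$ lies above height $1$, so it misses $B(o,1)$. The edge $\overline{y_2y_3}$ lies on the line $\{(X,Y)\mid\sigma X+\kappa Y=1\}$, and it touches $B(o,1)$ exactly at $h=(\sigma,\kappa)=\kappa^2y_2+\sigma^2y_3$. Every other edge has exactly one endpoint in the ball, namely $z$ or $y_4$. The claim follows from the convexity of the ball.

(iv) The first coordinates of $y_1$ and $y_5$ exceed $b-1=\rho$, and $y_1$ has height $1+\sigma$. The excursion through $y_3$ lies in $\overline{hy_3}\cup\overline{y_3y_4}$, so its height is at most $\kappa$. All points of $B(x_0,1)$ have height at least $\sigma>\kappa$.

(ii) We treat both cases together. For $\tZ$ we use the pairs $(z,o),(y_1,x_0),(z,o)$, and $\tG$ follows from $\tF$ by reversal. For $\tA$ and $\tF$ it suffices to match $\langle z,y_1,y_2,y_3,y_4\rangle$ to each of $Q_0$ and $Q_{01}$, and to match $\langle y,y_5,z\rangle$, for $y\in\{z,y_4\}$, to each of $Q_0$ and $Q_1$.

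For the first two matchings we use the lists
\begin{align*}
&(z,o),\ (y_1,x_0),\ (y_2,f_2),\ (y_3,f_3),\ (y_4,o);\\
&(z,o),\ (y_1,x_0),\ (y_2,f_2),\ (h,o),\ (y_3,x_1),\ (y_4,o).
\end{align*}
On the line we take $f_2=f_3=2$ and $h=y_2$. In the plane $h$ is as above, $f_2=\frac\sigma\kappa(\kappa,\sigma)$ and $f_3=\frac\kappa\sigma(\kappa,\sigma)$. Since $b\ge a>\sigma/\kappa>\kappa/\sigma$, the edge from $x_0$ to $o$ visits $f_2$ and then $f_3$. Moreover, $y_2-f_2=(-\sigma,\kappa)$ and $y_3-f_3=(\sigma,-\kappa)$ are unit vectors. The remaining pairs are at distance at most $1$ by inspection.

The list $(y,o),(y_5,x_\ell),(z,o)$ matches $\langle y,y_5,z\rangle$ to $Q_\ell$ for both letters on the line. It also works for $\ell=1$ in the plane, where $y_5-x_1=z$. For $\ell=0$ in the plane we use
\[
(y,o),\ (y_5,f_5),\ (h',x_0),\ (z,o),
\]
where $f_5$ is the orthogonal projection of $y_5$ onto the line through $o$ and $x_0$, and $h'=x_0-(0,1)=(b\kappa,\sigma)$. The point $f_5$ lies on $\overline{ox_0}$, because $y_5\cdot x_0>0$ and $\|y_5\|^2<b^2-b+1<b^2$. Its distance from $y_5$ is
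\[
\sigma(b-\tfrac12)-\kappa\sigma=1-\sigma(\kappa-\tfrac12),
\]
which lies in $(0,1)$ by~\eqref{eq:range}. Finally, $h'$ lies on $\overline{y_5z}$, because $b(1-\kappa)>2-\sqrt2>\frac12$.
\end{proof}

The lemma that gave us the algorithm also rules out all unintended matchings.

\begin{lemma}[Simulation]\label{lem:simulation}
A pattern $\pi$ reads a word $w$ if and only if $\delta_F(P_\pi,Q_w)\le1$.
\end{lemma}

\begin{proof}
If $\pi$ reads $w$, we concatenate the matchings of Lemma~\ref{lem:gadgets}(ii).

Conversely, write $P=P_\pi$ and $Q=Q_w$, and fix a free path from $(1,1)$ to $(n,m)$. Choose a point $(s_j,j)$ on it for each integer $j$, with $s_1=1$ and $s_m=n$. For odd $j$ we have $q_j=o$, so $s_j$ lies in no excursion. For even $j$ we have $q_j=x_\ell$, where $\ell$ is the corresponding letter of $w$. Then $\|P(s_j)\|\ge b-1>1$, so $s_j$ lies in an excursion $E$, and $E\subseteq(s_{j-1},s_{j+1})$. We assign this letter to $E$. The assignment preserves order and gives each excursion at most one letter.

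If $E$ receives the letter $\ell$, then $P(E)$ meets $B(x_\ell,1)$, and all of $P(E)$ is within distance $1$ of $\overline{ox_\ell}$. By Lemma~\ref{lem:gadgets}(iv), an excursion through $y_1$ can thus receive only a $0$, and one through $y_3$ only a $1$.

Suppose that an excursion $E$ through a vertex $p_k\in\{y_1,y_5\}$ receives no letter. For some $j$, the path has a point $(k,t)$ between $(s_{j-1},j-1)$ and $(s_j,j)$. One of $q_{j-1}$ and $q_j$ is $o$. After reversing both curves if necessary, we may assume $q_j=o$. Since $s_{j-1}\le k$ and $s_{j-1}\notin E$, the left endpoint $s$ of $E$ lies in $[s_{j-1},k]$, and $P(s)\in B(o,1)$. Lemma~\ref{lem:ball} gives $\|p_k\|\le\rho$, which contradicts Lemma~\ref{lem:gadgets}(iv).

So every excursion through $y_1$ receives a $0$, every excursion through $y_5$ receives some letter, and every excursion through $y_3$ receives a $1$ or nothing. By Lemma~\ref{lem:gadgets}(iii), each token reads the letters assigned to its loop.
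\end{proof}

\subsection{From Formulas to Patterns}\label{subsec:formula}

\begin{definition}[Formula-Pair]
The input is a formula $\varphi$ with binary $\wedge$- and $\vee$-gates and leaves $1,\dots,D$, together with vectors $u_1,\dots,u_N,v_1,\dots,v_N\in\{0,1\}^D$. For a pair $(u,v)$, leaf $c$ is true if $u[c]\,v[c]=0$. The question is whether $\varphi$ is true for some pair $(u_i,v_j)$.
\end{definition}

Orthogonal Vectors is the case without $\vee$-gates. In the usual version of the problem~\cite{AB}, each leaf is a literal in one of the two arguments. It reduces to ours: in the vector of that argument we record whether the literal is false, and in the other vector we write a $1$.

Let $g(\psi)$ be the number of $\vee$-gates of a formula $\psi$. Set $W=g(\varphi)+2$ and $K=2W+2$. The \emph{nominal length} of $\tZ$ and $\tA$ is $1$, and that of $\tF$ and $\tG$ is $2$. A \emph{pattern slot} is a pattern of total nominal length $K$. A \emph{text slot} is a word with positions $0,\dots,K-1$ that has a $1$ in its last position and at most one further $1$, its \emph{mark}.

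Let a sequence of pattern slots read a sequence of corresponding text slots, followed by enough further letters. A pattern slot has \emph{lag} $\mu$ if it starts reading at position $\mu$ of its own text slot. The lag of the next slot is $\mu+1$ if a token $\tF$ or $\tG$ reads three letters, and $\mu$ otherwise. We use three kinds of \emph{instructions}. In each, the pattern slot may depend on a vector $u$ and the text slot on a vector $v$.
\[
\begin{array}{l|l|l}
\text{instruction}&\text{pattern slot}&\text{mark}\\ \hline
\test(\lambda,c),\ 0\le\lambda\le W & \tZ\tA^{K-1}\text{ if }u[c]=1,\text{ else }\tA^K & \text{at }\lambda\text{ if }v[c]=1,\text{ else none}\\
\fork(\lambda),\ 0\le\lambda<W & \tF\tA^{K-2} & \text{at }\lambda+1\\
\push(\lambda),\ 0\le\lambda<W & \tG\tA^{K-2} & \text{at }\lambda+1
\end{array}
\]
We say that an instruction \emph{removes} a lag if reading cannot continue from it.

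\begin{lemma}[Instructions]\label{lem:instr}
The instructions act on the lags $0,\dots,W$ as follows.
\begin{itemize}
\item $\test(\lambda,c)$ removes $\lambda$ if $u[c]\,v[c]=1$.
\item $\fork(\lambda)$ lets $\lambda$ become either $\lambda$ or $\lambda+1$, and it removes the incoming lag $\lambda+1$.
\item $\push(\lambda)$ turns $\lambda$ into $\lambda+1$.
\end{itemize}
In every other case reading can continue, and the lag necessarily stays the same.
\end{lemma}

\begin{proof}
At lag $\mu\le W$, the first token sees only positions up to $W+2<K-1$, so the only $1$ it can see is the mark. The token $\tZ$ fails exactly if the mark is at $\mu$. The token $\tF$ can read two letters exactly if the mark is not at $\mu$, and three letters exactly if it is at $\mu+1$. The token $\tG$ can read two letters exactly if the mark is not at $\mu+1$, and three letters exactly if it is. The tokens $\tA$ impose no condition.
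\end{proof}

\begin{lemma}[Evaluation]\label{lem:eval}
Let $\psi$ be a subformula of $\varphi$, and let $0\le\lambda\le W-g(\psi)$. There is a sequence $\Pi(\psi,\lambda)$ of instructions, the same for all $u$ and $v$, with the following effect. It leaves every lag outside $[\lambda,\lambda+g(\psi)]$ unchanged. It turns $\lambda$ into $\lambda+g(\psi)$ if $\psi$ is true for $(u,v)$, and it removes $\lambda$ otherwise. The sequence $\Pi(\varphi,1)$ has at most $D+g(\varphi)(g(\varphi)+1)$ instructions.
\end{lemma}

\begin{proof}
We use induction on $\psi$. For a leaf $c$ take $\test(\lambda,c)$. For $\psi=\psi_1\wedge\psi_2$ take $\Pi(\psi_1,\lambda)$ followed by $\Pi(\psi_2,\lambda+g(\psi_1))$.

For $\psi=\psi_1\vee\psi_2$ let $\mu=\lambda+g(\psi_1)$ and $\mu'=\mu+1+g(\psi_2)=\lambda+g(\psi)$. Take
\[
\fork(\lambda);\quad \push(\lambda+1),\dots,\push(\mu);\quad \Pi(\psi_1,\lambda);\quad \Pi(\psi_2,\mu+1);\quad \push(\mu),\dots,\push(\mu'-1),
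\]
where the second group is empty if $\mu=\lambda$. No lag outside $[\lambda,\mu']$ is affected. From $\lambda$, the first two groups lead exactly to the lags $\lambda$ and $\mu+1$. The two recursive sequences act on the disjoint ranges $[\lambda,\mu]$ and $[\mu+1,\mu']$. After them, lag $\mu$ is possible exactly if $\psi_1$ is true, lag $\mu'$ is possible exactly if $\psi_2$ is true, and no other lag is possible. The last group sends both to $\mu'$.

Each leaf contributes one instruction, and each $\vee$-gate at most $g(\varphi)+1$.
\end{proof}

\subsection{The Reduction}\label{subsec:reduction}

To align the two lists of vectors we use the pattern $\chi=\tF\tA\tG\tA$. It reads $(01)^3$, cut as $01|0|10|1$, and it reads $(01)^4$, cut as $010|1|010|1$. Hence
\begin{equation}\label{eq:stretch}
\chi^k\text{ reads }(01)^{i}\text{ whenever }3k\le i\le4k.
\end{equation}

Give all vectors an extra coordinate $D+1$, equal to $1$ in $u_N$ and in every $v_j$, and equal to $0$ in the other $u_i$. Let $v_{N+j}=v_j$. Consider the sequence of instructions
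\begin{equation}\label{eq:program}
\fork(0);\quad\Pi(\varphi,1);\quad\push(W-1);\quad\test(0,D+1).
\end{equation}
For $1\le i\le N$, the pattern $\pi_i$ consists of a header followed by the pattern slots of~\eqref{eq:program} for $u_i$. The header is $\tA\tZ^K\tA$ if $i=1$ and $\tA^{K+2}$ otherwise. For $1\le j\le2N$, the word $w_j$ consists of a header followed by the text slots of~\eqref{eq:program} for $v_j$. The header is $10^K1$ if $j\le N$ and $1^{K+2}$ otherwise. All $w_j$ have the same even length $M$, which is also the nominal length of each $\pi_i$. With $T=NM/2$ we define
\[
\pi=\chi^T\;\tA^{2T}\;\pi_1\cdots\pi_N\;\tA^{2T-W}\;\chi^T,
\qquad
w=(01)^{4T}\;w_1\cdots w_{2N}\;(01)^{4T}.
\]

\begin{lemma}[Correctness]\label{lem:reduction}
The pattern $\pi$ reads $w$ if and only if $\varphi$ is true for some pair $(u_i,v_j)$.
\end{lemma}

\begin{proof}
Suppose first that $\pi_1$ starts reading at the first letter of $w_{r+1}$, where $0\le r<N$. We measure the lag of $\pi_i$ against $w_{r+i}$. All headers can be read, and they preserve the lag. By Lemmas~\ref{lem:instr} and~\ref{lem:eval}, the first three parts of~\eqref{eq:program} leave lag $W$ unchanged. From lag $0$ they always allow lag $0$, they allow lag $W$ exactly if $\varphi$ is true for $(u_i,v_{r+i})$, and they allow nothing else. The final test has no effect for $i<N$, and it removes lag $0$ for $i=N$. So $\pi_1\cdots\pi_N$ can be read to its end if and only if $\varphi$ is true for $(u_i,v_{r+i})$ for some $i$. In that case it reads $NM+W$ letters.

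Now let $\pi$ read $w$. The header of $\pi_1$ reads $K$ consecutive zeros. Every text slot and every text header ends with a $1$, so such a run occurs only in the headers of $w_1,\dots,w_N$, where it has length exactly $K$. Thus $\pi_1$ starts at the first letter of some $w_{r+1}$ with $0\le r<N$, and a satisfying pair exists.

Conversely, let $\varphi$ be true for $(u_i,v_j)$, and let $r=(j-i)\bmod N$. Since $rM/2\le T$, the first $\chi^T$ can read $6T+rM$ letters by~\eqref{eq:stretch}. After $\tA^{2T}$ we are at the first letter of $w_{r+1}$. Then $\pi_1\cdots\pi_N\tA^{2T-W}$ can read the next $2NM$ letters. What remains is $(01)^{4T-rM/2}$, which the second $\chi^T$ reads by~\eqref{eq:stretch}.
\end{proof}

\begin{theorem}[Necessity]\label{thm:hard}
Let $d\ge1$ and $0\le a\le b\le1+\rho_d(a)$.
\begin{enumerate}
\item[(i)] There are arbitrarily large $(a,b)$-instances in $\Reals^d$ with $n=\Theta(m)$ and $\Omega(nm)$ reachable cells.
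\item[(ii)] From a Formula-Pair instance one can construct, in $O(ND^3)$ time, an $(a,b)$-instance $(P,Q,1)$ in $\Reals^d$ with $O(ND^3)$ vertices such that $\delta_F(P,Q)\le1$ if and only if there is a satisfying pair. For Orthogonal Vectors both bounds are $O(ND)$.
\end{enumerate}
Hence, for $0<\eta\le1$, an $O((n+m)^{2-\eta})$-time decision algorithm for $(a,b)$-instances would solve Formula-Pair in $N^{2-\eta}D^{O(1)}$ time.
\end{theorem}

\begin{proof}
For (i) take the curves of the pattern $\chi^T$ and the word $(01)^{4T}$, for any $T\ge1$. Both have $\Theta(T)$ vertices. By~\eqref{eq:stretch} and Lemma~\ref{lem:simulation}, the grid point given by the ends of the prefixes $\chi^k$ and $(01)^i$ is reachable whenever $1\le k\le T$ and $3k\le i\le4k$. These are $\Omega(T^2)$ distinct corners of cells.

For (ii) take $P_\pi$ and $Q_w$, and apply Lemmas~\ref{lem:gadgets}(i), \ref{lem:simulation} and~\ref{lem:reduction}. Size and construction time are $O(NM)$. With $g=g(\varphi)<D$, Lemma~\ref{lem:eval} gives $M=O((g+1)(D+g^2))$. This is $O(D^3)$ in general and $O(D)$ for $g=0$.
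\end{proof}

The curves use at most nine distinct points, which depend only on $a$. On the line they are integers. In the plane they can be made rational whenever the given $b$ is strictly less than $1+\rho_d(a)$: we increase $a$ slightly until $(\sigma,\kappa)$ is a rational point of the unit circle. In these cases the reduction needs only a constant number of bits per coordinate.

\begin{corollary}[Common Edge Bound]\label{cor:common}
Let $d\ge2$, and let $L^*=2.191\ldots$ be the real root of $2L^3-6L^2+4L-1$. Consider instances in which all edges of both curves have length at least $L\eps$. For $L>L^*$ they can be decided in $O(n+m)$ time. For $L\le L^*$ the conclusions of Theorem~\ref{thm:hard} hold.
\end{corollary}

\begin{proof}
The function $L-1-\rho_d(L)$ is strictly increasing. It is negative up to and slightly beyond $L=2$, and it is continuous and unbounded for $L>2$, so it has exactly one zero. For $L>2$, equation~\eqref{eq:rho} implies $L^2(\rho^2-1)=\rho^4$ for $\rho=\rho_d(L)$. Substituting $\rho=L-1$ gives the cubic, which has only one real root. Now apply Theorems~\ref{thm:decision} and~\ref{thm:hard} with $a=b=L$.
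\end{proof}

\section{Optimization}\label{sec:opt}

In this section we compute the Fr\'echet distance in a single sweep, without a search over critical values. Name the curves so that $l_P\le l_Q$, and assume $l_P>0$. We call $\eps\ge0$ \emph{admissible} if $\eps=0$, or if
\[
l_P>2\eps\qquad\text{and}\qquad l_Q>\bigl(1+\rho_d(l_P/\eps)\bigr)\eps .
\]
Once $l_P$ and $l_Q$ are known, this can be tested in constant time. Since $\rho_d$ is non-increasing, the admissible numbers form an interval of positive length that starts at $0$. In every dimension it contains all $\eps<\min\{l_P/2,\,l_Q/(1+\sqrt2)\}$ and all $\eps<l_P/L^*$.

We assign a value $\nu$ to each side of each cell. The left and bottom sides of the first cell get the value $\|p_1-q_1\|$. All other sides on the left or bottom boundary of the diagram get the value $\infty$. Call the cell of the edges $e=P[i,i+1]$ and $f=Q[j,j+1]$ \emph{acute} if their direction vectors have a positive inner product. If the cell is not acute, set
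\begin{equation}\label{eq:rec}
\nu(\text{right})=\max\{\|p_{i+1},f\|,\ \nu(\text{bottom})\},\qquad
\nu(\text{top})=\max\{\|q_{j+1},e\|,\ \nu(\text{left})\}.
\end{equation}
If it is acute, use~\eqref{eq:rec} with both $\nu(\text{bottom})$ and $\nu(\text{left})$ replaced by their minimum.

\begin{lemma}[Side Values]\label{lem:values}
Let $0<\eps<l_P/2$, and let $S$ be a side of a cell. If $\nu(S)\le\eps$, then $S$ has free points and all of them are reachable. Conversely, if $S$ has a reachable point, then $\nu(S)\le\eps$.
\end{lemma}

\begin{proof}
For the left and bottom sides of the first cell this follows from convexity. The other sides on the left and bottom boundary have no reachable points, since no edge fits into a ball of radius $\eps$. We proceed by induction over the cells. Let $S$ be the right side of the cell of $e$ and $f$. The top side is symmetric, as the edges of both curves are longer than $2\eps$.

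Suppose $\nu(S)\le\eps$. Then $\|p_{i+1},f\|\le\eps$, so $S$ has free points. Let $(i+1,t')$ be any of them. If $\nu(\text{bottom})\le\eps$, the bottom side has a reachable point, and $(i+1,t')$ is reachable by convexity. Otherwise the cell is acute and the left side has a reachable point $(i,t)$. If $t'\le t$, Lemma~\ref{lem:direction} would show that $e$ makes an acute angle with the reversal of $f$, which is impossible. So $t<t'$, and again $(i+1,t')$ is reachable.

Conversely, let $S$ have a reachable point. Then $\|p_{i+1},f\|\le\eps$, and a free path to this point passes through the bottom or the left side. In the first case $\nu(\text{bottom})\le\eps$. In the second case $\nu(\text{left})\le\eps$, and the cell is acute by Lemma~\ref{lem:direction}. In both cases $\nu(S)\le\eps$.
\end{proof}

\begin{theorem}[Optimization]\label{thm:opt}
There is a deterministic $O(n+m)$-time algorithm that returns $\delta_F(P,Q)$ if this number is admissible, and otherwise reports that it is not.
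\end{theorem}

\begin{proof}
Let $\nu^*$ be the maximum of $\|p_n-q_m\|$ and the value of the top side of the last cell. By Lemma~\ref{lem:values}, for $0<\eps<l_P/2$ we have $\delta_F(P,Q)\le\eps$ if and only if $\nu^*\le\eps$. So if one of $\delta_F(P,Q)$ and $\nu^*$ is admissible, the two are equal.

Replace every inadmissible number by $\infty$. This replacement is monotone, so it commutes with the minima and maxima in the recurrence and preserves all admissible values. If $\|p_1-q_1\|$ is inadmissible, then so is $\delta_F(P,Q)$, and we stop. Otherwise we run Algorithm~\ref{alg:sweep}, where a side is now live if its value is admissible, and a cell is processed by evaluating the recurrence. A skipped cell has the value $\infty$ on its left and bottom sides, and hence on all four. So the sweep finds $\nu^*$ if it is admissible, and otherwise detects that it is not.

For the running time, choose an admissible $\eps'>0$ that is at least as large as the finitely many admissible side values. By Lemma~\ref{lem:values}, every processed cell is reachable for $\eps'$. Lemma~\ref{lem:count}, with $a=l_P/\eps'$ and $b=l_Q/\eps'$, shows that there are at most $3n+2m$ such cells. Each takes constant time.
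\end{proof}

\section{Discussion and Future Work}\label{sec:discussion}

We have classified all pairs of lower bounds on the edge lengths, in every dimension. Above the threshold $b=1+\rho_d(a)$, the reachable free space has linear size and the decision takes linear time. On and below it, the reachable free space can have quadratic size. These statements are unconditional. The corresponding lower bound on the running time is conditional on Formula-Pair having no $N^{2-\eta}D^{O(1)}$-time algorithm.

Our exact algorithm needs the edges of both curves to be longer than twice the distance. It remains open whether the distance can also be computed in linear time when we only know that $l_Q>4\delta_F(P,Q)$. We have also not addressed the query structure of~\cite{GMMW}, which is limited to the plane. Finally, our threshold depends on Euclidean angles, and it would be interesting to determine it for other norms.

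\end{document}
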